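\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ibo}{\int_{\partial\Omega}}
\newcommand{\hol}[1]{\Vert #1\Vert_{C^{0,\eta}}}
\newcommand{\xn}{\langle x,\nu\rangle}

\begin{document}

\title[Stability of the Poho\v{z}aev obstruction without blow-up]
{Stability of the Poho\v{z}aev obstruction\\ in dimension $3$ without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Druet and Laurain \cite{DL} proved that, on a star-shaped domain of $\R^3$, the Poho\v{z}aev obstruction to the existence of positive solutions of $-\Delta u+hu=u^5$ survives small H\"older perturbations of $h$. We give a short, direct proof of their theorem. It uses Poho\v{z}aev's identity, the maximum principle and standard linear estimates.
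\end{abstract}

\maketitle

Let $\Om\subset\R^3$ be a bounded domain with smooth boundary and outer unit normal $\nu$. We are interested in the non-negative solutions $u\in C^2(\Om)\cap C^0(\overline\Om)$ of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta u+hu=u^5&\hbox{ in }\Om,\\[2pt]
u=0&\hbox{ on }\partial\Om,
\end{array}\right.
\end{equation}
where $\Delta=\sum_i\partial_i^2$ (the opposite sign is used in \cite{DL}). Suppose that $\Om$ is star-shaped with respect to the origin, so that $\xn\ge0$ on $\partial\Om$. Poho\v{z}aev's identity \cite{Po} then rules out non-trivial solutions when $h$ is a $C^1$ function $h_0$ such that
\begin{equation}\label{hyp}
h_0+\frac12\langle x,\nabla h_0\rangle\ge0\quad\hbox{ in }\Om .
\end{equation}
An arbitrarily small perturbation of $h_0$ may destroy (\ref{hyp}), and one can ask whether it may also create a solution. The following terminology comes from \cite{DL}.

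\begin{defi}
Let $X$ be a Banach space of functions on $\Om$. The Poho\v{z}aev obstruction is called $X$-stable if, for every star-shaped $\Om$, each $h_0\in X\cap C^1(\Om)$ satisfying (\ref{hyp}) has a neighbourhood in $X$ consisting of potentials $h$ for which (\ref{eq}) has no non-negative solution other than $0$.
\end{defi}

We write $\hol{f}=\sup|f|+\sup_{x\ne y}|f(x)-f(y)|\,|x-y|^{-\eta}$. Our purpose is to give a new proof of the main theorem of Druet and Laurain \cite[Theorem 1]{DL}, which says that the obstruction is $C^{0,\eta}$-stable for every $\eta>0$.

\begin{thm}\label{main}
Let $\eta>0$, let $\Om\subset\R^3$ be a smooth bounded domain which is star-shaped with respect to the origin, and let $h_0\in C^{0,\eta}(\overline\Om)\cap C^1(\Om)$ satisfy (\ref{hyp}). There exists $\delta>0$, depending only on $\eta$, $\Om$ and $\hol{h_0}$, such that if $\hol{h-h_0}\le\delta$, then every non-negative solution of (\ref{eq}) vanishes identically.
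\end{thm}

The theorem is false if $C^{0,\eta}$ is replaced by $L^\infty$, see \cite[Theorem 2]{DL}, and its analogue is false in higher dimensions, see \cite{BN}. The radial case had been treated earlier by Brezis and Willem \cite{BW}. We do not revisit these results here.

The proof in \cite{DL} is a blow-up analysis. It uses the classification of entire solutions \cite{CGS} and a Liouville theorem in the half-space. It then establishes sharp pointwise estimates around concentration points, shows that these points accumulate neither on each other nor on the boundary, and concludes with an identity for sums of Green's functions. This analysis is also the starting point of later work such as \cite{KL}. None of these steps is needed below. We show instead that a positive solution satisfies, with $f=h-h_0$,
\begin{equation}\label{chain}
\begin{split}
\frac1C\Big(\io|\Delta u|\,dx\Big)^2&\le\ibo\xn(\partial_\nu u)^2\,d\sigma\\
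&\le\io f\big(u^2+\langle x,\nabla u^2\rangle\big)\,dx
\le C\hol{f}\Big(\io|\Delta u|\,dx\Big)^2,
\end{split}
\end{equation}
so that $f$ cannot be small.

The idea of comparing the boundary term of Poho\v{z}aev's identity with $\Vert\Delta u\Vert_{L^1}^2$ is due to Brezis and Nirenberg. They used it for constant $h$, and for lower order powers of $u$, on \emph{strictly} star-shaped domains; see \cite[Section 1 and Theorem 2.4]{BN}, and \cite{Ta} for further applications. Two additions are needed to reach Theorem \ref{main}. The first is the last inequality in (\ref{chain}), which handles a perturbation that cannot be differentiated. It holds for every function $u\in C^2(\overline\Om)$ vanishing on $\partial\Om$.

The second deals with the fact that $\xn$ may vanish on an open part of $\partial\Om$. We must then know that the mass of $\Delta u$ does not escape to the boundary. For this we use the moving planes of Gidas, Ni and Nirenberg \cite{GNN} after a Kelvin transform, following de Figueiredo, Lions and Nussbaum \cite{FLN} (see also \cite{Han,CP}). In those works the equation has a monotonicity which gives a sign to the error produced by the reflection. Here there is no such sign. Compensating for this kind of error by an auxiliary function is a known device in interior estimates, see Chen and Lin \cite{CL} and Li and Zhang \cite{LZ}. We observe that, in dimension $3$ and near the boundary, the weak Harnack inequality makes the error negligible for every H\"older potential. We have not found either of these two additions in the literature.

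\medskip Section \ref{secbdry} contains the estimate near the boundary, and Section \ref{secstab} the proof of (\ref{chain}). The classical facts that we use are stated in the Appendix. From now on we assume that $0<\eta<1$; this is no restriction, since decreasing $\eta$ weakens the norm. By elliptic regularity and the strong maximum principle, a non-negative solution of (\ref{eq}) with $h\in C^{0,\eta}(\overline\Om)$ belongs to $C^2(\overline\Om)$, and is either zero or positive in $\Om$.

\section{Pointwise analysis near the boundary}\label{secbdry}

In this section $\Om$ is any smooth bounded domain of $\R^3$, and no sign condition is imposed on $h$.

\begin{prop}\label{collar}
Given $\Lambda>0$, there exists $s_0>0$, depending only on $\eta$, $\Om$ and $\Lambda$, with the following property. If $\hol{h}\le\Lambda$ and $u$ is a positive solution of (\ref{eq}), then
\begin{equation}\label{mono}
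u\big(x_0-s\nu(x_0)\big)\le2\,u\big(x_0-s'\nu(x_0)\big)
\end{equation}
for all $x_0\in\partial\Om$ and $0\le s\le s'\le s_0$. Moreover, with $K=\{x\in\Om:\ d(x,\partial\Om)\ge s_0/2\}$,
\begin{equation}\label{mass}
\io(u+u^5)\,dx\le129\int_K(u+u^5)\,dx .
\end{equation}
\end{prop}

The proof consists of two claims. The first is a linear statement, which will replace the strong maximum principle and Hopf's lemma on the moving plane. We write $y=(y',y_3)\in\R^2\times\R$ and set
\[
Z=\Big\{|y'|\le2,\ 0\le y_3\le\frac32\Big\},\qquad
V=\Big\{|y'|<3,\ -\frac14<y_3<2\Big\}.
\]

\begin{claim}\label{linear}
There exists $\eps\in(0,\frac12]$, depending only on $\eta$, such that the following holds. Let $g:\{|y'|\le2\}\to[\frac12,\frac32]$ be continuous and let $\omega=\{|y'|<2,\ 0<y_3<g(y')\}$. Let $v\in C^2(V)$ be positive with $-\Delta v+v\ge0$, and let $w\in C^2(\omega)\cap C^0(\overline\omega)$ be non-negative with
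\[
-\Delta w+\eps w\ge-\eps\,y_3^\eta\,v\ \hbox{ in }\omega,\qquad
w=v\ \hbox{ on the graph of }g .
\]
Then $w(0,t)\ge\frac{t}{10}\min_Zv$ for $0\le t\le g(0)$.
\end{claim}

\noindent{\bf Proof of Claim \ref{linear}.} Let $m=\min_Zv$. With $z^*=(z',-z_3)$, set
\[
\Phi(y)=\frac1{4\pi}\int_Z\Big(\frac1{|y-z|}-\frac1{|y-z^*|}\Big)z_3^\eta\,v(z)\,dz .
\]
This function is continuous and non-negative on $Z$. In the interior of $Z$ it is $C^2$ and satisfies $-\Delta\Phi=y_3^\eta v$. For distinct $y,z\in Z$, the numbers $a=|y-z|$ and $b=|y-z^*|=|y^*-z|$ satisfy $a\le b\le a+2y_3$ and $z_3\le b$. Hence
\[
\Big(\frac1a-\frac1b\Big)z_3^\eta\le\frac{2y_3}{a\,b^{1-\eta}}\le2y_3\,|y-z|^{\eta-2}.
\]
Fix $q$ with $\frac3{1+\eta}<q<3$. Its conjugate exponent satisfies $(2-\eta)q'<3$, so $|y-\cdot|^{\eta-2}$ is bounded in $L^{q'}(Z)$, uniformly in $y$. The weak Harnack inequality (Lemma \ref{harnack}) gives $\Vert v\Vert_{L^q(Z)}\le Cm$. By H\"older's inequality,
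\begin{equation}\label{Phi}
\Phi(y)\le C_1m\,y_3\quad\hbox{ in }Z,
\end{equation}
where $C_1$ depends only on $\eta$. We take $\eps=\min\{\frac12,\frac1{10C_1}\}$.

Consider now the polynomial
\[
\beta(y)=\frac{y_3}{5}\big(1+y_3^2-|y'|^2\big).
\]
We have $\Delta\beta=\frac25y_3$, and $\beta\le\frac{13}{20}y_3\le1$ in $Z$. In particular $-\Delta\beta+\eps\beta\le0$ in $Z$. Also $\beta\le0$ at the points of $Z$ where $y_3=0$ or $|y'|=2$. Therefore
\[
W=w+\eps\Phi-m\beta
\]
satisfies $-\Delta W+\eps W\ge0$ in $\omega$. It is non-negative on $\partial\omega$: on the graph of $g$ we have $w=v\ge m\ge m\beta$, and on the rest of $\partial\omega$ we have $w\ge0\ge m\beta$. By the maximum principle $W\ge0$ in $\overline\omega$. On the axis, (\ref{Phi}) then gives $w(0,t)\ge\frac{mt}5-\frac{mt}{10}$.\hfill$\blacksquare$

\medskip Let now $h$ and $u$ be as in the proposition. Choose $R=R(\Om)>0$ so that $\Om$ has an exterior tangent ball of radius $R$ at each boundary point. Fix $x_0\in\partial\Om$ and take coordinates in which $x_0=0$ and $\nu(x_0)=e_3$. The exterior ball is then centred at $c=Re_3$. Let $I(x)=c+R^2\frac{x-c}{|x-c|^2}$ be the inversion in its boundary, and set
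\[
D=I(\Om),\qquad U(x)=\frac{R}{|x-c|}\,u\big(I(x)\big),\qquad k(x)=\frac{R^4}{|x-c|^4}\,h\big(I(x)\big).
\]
The Kelvin transform $U\in C^2(\overline D)$ is positive in $D$, vanishes on $\partial D$, and solves
\begin{equation}\label{kelvin}
-\Delta U+kU=U^5\quad\hbox{ in }D .
\end{equation}
On $\overline D$ we have $R^2/(R+\operatorname{diam}\Om)\le|x-c|\le R$. It follows that $\hol{k}\le L$ for some $L=L(\eta,\Om,\Lambda)$, and that
\begin{equation}\label{ball}
|x|^2\le2Rx_3\quad\hbox{ for }x\in\overline D .
\end{equation}
Furthermore, there is $r=r(\Om)>0$ such that, in the box $\mathcal B=\{|x'|<r,\ |x_3|<r\}$,
\begin{equation}\label{graph}
D\cap\mathcal B=\{x\in\mathcal B:\ x_3>\varphi(x')\},\qquad\varphi(0)=0,\qquad|\nabla\varphi|\le\frac14 ,
\end{equation}
for some smooth function $\varphi$. Indeed, write $\Om=\{\rho>0\}$, where $\rho$ is smooth and $\nabla\rho=-\nu$ on $\partial\Om$. Then $\rho\circ I$ vanishes at $0$ and has gradient $e_3$ there, and its second derivatives on $B(0,R/2)$ are bounded independently of $x_0$. So (\ref{graph}) follows from the implicit function theorem. By (\ref{ball}), $\varphi\ge0$.

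With $\eps$ given by Claim \ref{linear}, we fix $\lambda_0>0$, depending only on $\eta$, $\Om$ and $\Lambda$, such that
\begin{equation}\label{lambda0}
\sqrt{2R\lambda_0}+3\lambda_0<r,\qquad\lambda_0\le\frac12\min\{1,R\},\qquad L\lambda_0^2\le\eps .
\end{equation}

\begin{claim}\label{planes}
We have $\partial_3U(te_3)>0$ for $0\le t\le\lambda_0$.
\end{claim}

\noindent{\bf Proof of Claim \ref{planes}.} Let $x^\lambda=(x',2\lambda-x_3)$, and consider the compact set
\[
\mathcal K=\{(x,\lambda):\ x\in\overline D,\ x_3\le\lambda\le\lambda_0\}.
\]
If $(x,\lambda)\in\mathcal K$, then $x_3\ge0$ and $|x'|\le\sqrt{2R\lambda_0}$ by (\ref{ball}). So the segment $[x,x^\lambda]$ lies in $\mathcal B$, and by (\ref{graph}) all its points other than $x$ lie in $D$. We may thus define a continuous function on $\mathcal K$ by
\[
Q(x,\lambda)=\int_0^1\partial_3U\big(x+\tau(x^\lambda-x)\big)\,d\tau .
\]
It satisfies
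\begin{equation}\label{quot}
U(x^\lambda)-U(x)=2(\lambda-x_3)\,Q(x,\lambda),\qquad Q(x,x_3)=\partial_3U(x),
\end{equation}
and it suffices to show that $Q>0$ on $\mathcal K$. This is true when $x\in\partial D$: if $x_3<\lambda$ we have $U(x^\lambda)>0=U(x)$, and if $x_3=\lambda$ it follows from Hopf's lemma and (\ref{graph}).

Suppose that the compact set $\{Q\le0\}$ is not empty, and choose $(\xi,\lambda)$ in it with $\lambda$ minimal. Then $\xi\in D$. If $x\in\overline D$ and $x_3<\lambda$, then $Q(x,\lambda')>0$ for $x_3\le\lambda'<\lambda$. Letting $\lambda'\to\lambda$, we get
\begin{equation}\label{order}
U(x^\lambda)\ge U(x)\quad\hbox{ for all }x\in\overline D\hbox{ with }x_3\le\lambda .
\end{equation}

We rescale by the thickness $\ell=\lambda-\varphi(\xi')\in(0,\lambda_0]$ of the cap at $\xi$. For $y\in V$ put
\[
x=x(y)=(\xi'+\ell y',\ \lambda-\ell y_3),\qquad g(y')=\frac{\lambda-\varphi(\xi'+\ell y')}{\ell}.
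\]
By (\ref{lambda0}), both $x$ and $x^\lambda$ are in $\mathcal B$. Hence $x\in D$ if and only if $y_3<g(y')$, and $x^\lambda\in D$ if and only if $y_3>-g(y')$. Since $g(0)=1$ and $|\nabla g|\le\frac14$, we have $g\ge\frac14$ for $|y'|<3$, and $\frac12\le g\le\frac32$ for $|y'|\le2$. With $\omega$ as in Claim \ref{linear}, we can therefore set
\[
v(y)=U(x^\lambda)\ \hbox{ for }y\in V,\qquad w(y)=U(x^\lambda)-U(x)\ \hbox{ for }y\in\overline\omega .
\]

Let us check the hypotheses of Claim \ref{linear}. The function $v$ is positive in $V$. It satisfies $-\Delta v+v\ge0$ by (\ref{kelvin}), since $\ell^2|k|\le\eps\le1$. The function $w$ equals $v$ on the graph of $g$, and is non-negative by (\ref{order}). In $\omega$, (\ref{kelvin}) and (\ref{order}) give
\[
\begin{split}
-\Delta w+\ell^2k(x)w&=\ell^2\big(U(x^\lambda)^5-U(x)^5\big)+\ell^2\big(k(x)-k(x^\lambda)\big)v\\
&\ge-\ell^2L\,(2\ell y_3)^\eta\,v\ \ge\ -\eps\,y_3^\eta\,v ,
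\end{split}
\]
and $\ell^2k(x)w\le\eps w$. So Claim \ref{linear} applies. Together with (\ref{quot}), it yields
\[
Q\big((\xi',\lambda-\ell t),\lambda\big)=\frac{w(0,t)}{2\ell t}\ge\frac1{20\ell}\min_Zv>0\quad\hbox{ for }0<t\le1 .
\]
By continuity, this lower bound for $Q$ holds for $t=0$ as well. Since $\xi=(\xi',\lambda-\ell t)$ for some $t\in[0,1)$, we get $Q(\xi,\lambda)>0$, a contradiction.\hfill$\blacksquare$

\medskip We can now prove Proposition \ref{collar}. For $0\le s\le\lambda_0$, let $t=\frac{Rs}{R+s}$, which is increasing in $s$ and at most $\lambda_0$. Then $I(te_3)=-se_3=x_0-s\nu(x_0)$ and
\[
U(te_3)=\Big(1+\frac sR\Big)\,u\big(x_0-s\nu(x_0)\big).
\]
By Claim \ref{planes} this quantity increases with $s$. As $\lambda_0\le R$, we obtain (\ref{mono}) for any $s_0\le\lambda_0$.

Take $s_0$ so small that $(x_0,s)\mapsto x_0-s\nu(x_0)$ is a diffeomorphism from $\partial\Om\times(0,s_0)$ onto $\{x\in\Om:\ d(x,\partial\Om)<s_0\}$, with Jacobian between $\frac12$ and $2$. Using (\ref{mono}) with $s'=s+\frac{s_0}2$ and integrating over $\partial\Om\times(0,\frac{s_0}2)$, we find
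\[
\int_{\Om\setminus K}(u+u^5)\,dx\le4\cdot2^5\int_K(u+u^5)\,dx ,
\]
which gives (\ref{mass}).\hfill$\blacksquare$

\section{Stability of the Poho\v{z}aev obstruction}\label{secstab}

Let $\Om$ and $h_0$ be as in Theorem \ref{main}, and put $\Lambda=\hol{h_0}+1$. Let $h=h_0+f$ with $\hol{f}\le1$, and assume that (\ref{eq}) has a positive solution $u$. We prove the three inequalities of (\ref{chain}) in turn. Throughout, $C$ denotes constants which depend only on $\eta$, $\Om$ and $\Lambda$.

\begin{claim}\label{lower}
We have $\displaystyle\Big(\io|\Delta u|\,dx\Big)^2\le C\ibo\xn(\partial_\nu u)^2\,d\sigma$.
\end{claim}

\noindent{\bf Proof of Claim \ref{lower}.} Let $\psi$ be the solution of
\[
-\Delta\psi+(\Lambda+1)\psi=0\ \hbox{ in }\Om,\qquad\psi=\xn\ \hbox{ on }\partial\Om .
\]
The boundary values are non-negative and have integral $3|\Om|>0$. By the strong maximum principle $\psi>0$ in $\Om$, so $\psi\ge1/C$ on the compact set $K$ of Proposition \ref{collar}. Since $|h|\le\Lambda$, equation (\ref{eq}) gives
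\[
|\Delta u|\le\Lambda\,(u+u^5)\quad\hbox{ and }\quad u+u^5\le-\Delta u+(\Lambda+1)u .
\]
Using (\ref{mass}), then Green's formula, we get
\[
\begin{split}
\io|\Delta u|\,dx&\le C\int_K(u+u^5)\,dx\le C\io\big(-\Delta u+(\Lambda+1)u\big)\psi\,dx\\
&=-C\ibo\xn\,\partial_\nu u\,d\sigma .
\end{split}
\]
The claim follows from the Cauchy--Schwarz inequality for the finite positive measure $\xn\,d\sigma$.\hfill$\blacksquare$

\begin{claim}\label{middle}
We have $\displaystyle\ibo\xn(\partial_\nu u)^2\,d\sigma\le\io f\big(u^2+\langle x,\nabla u^2\rangle\big)\,dx$.
\end{claim}

\noindent{\bf Proof of Claim \ref{middle}.} Poho\v{z}aev's identity (\ref{poho}) says that equality holds if $f$ is replaced by $h=h_0+f$. So we only need to see that the contribution of $h_0$ is non-positive. For $\tau>0$, the function $\theta=(u-\tau)_+^2$ is $C^1$ with compact support in $\Om$. An integration by parts and (\ref{hyp}) give
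\[
\io h_0\big(\theta+\langle x,\nabla\theta\rangle\big)\,dx=-2\io\Big(h_0+\frac12\langle x,\nabla h_0\rangle\Big)\theta\,dx\le0 ,
\]
and we let $\tau\to0$.\hfill$\blacksquare$

\medskip The last claim does not use the equation.

\begin{claim}\label{upper}
We have $\displaystyle\Big|\io f\big(u^2+\langle x,\nabla u^2\rangle\big)\,dx\Big|\le C\hol{f}\Big(\io|\Delta u|\,dx\Big)^2$.
\end{claim}

\noindent{\bf Proof of Claim \ref{upper}.} Let $G_a$ be the Dirichlet Green function of $-\Delta$ in $\Om$ with pole $a$, and let $F(x)=f(x)\,x$, so that $\hol{F}\le C\hol{f}$. We insert the representation $u(x)=-\io G_a(x)\Delta u(a)\,da$ into both factors of $u^2$. Since $\Delta u$ is bounded, the estimates (\ref{green}) justify differentiation under the integral sign and the use of Fubini's theorem. The integral in the claim becomes
\[
\io\io N(a,b)\,\Delta u(a)\,\Delta u(b)\,da\,db,
\]
where
\[
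N(a,b)=\io\Big(f\,G_aG_b+\big\langle F,\nabla(G_aG_b)\big\rangle\Big)\,dx .
\]
It is enough to show that $|N(a,b)|\le C\hol{f}$ for $a\ne b$.

The product $G_aG_b$ belongs to $W^{1,1}(\Om)$ and vanishes on $\partial\Om$, so $\io\nabla(G_aG_b)\,dx=0$. We may therefore replace $F(x)$ by $F(x)-F(a)$ in the definition of $N(a,b)$. By (\ref{green}), the integrand is then bounded by
\[
C\hol{f}\Big(\frac1{|x-a|\,|x-b|}+\frac1{|x-a|^{2-\eta}\,|x-b|}+\frac1{|x-a|^{1-\eta}\,|x-b|^2}\Big).
\]
As $\Om$ is bounded, each of these three fractions is at most
\[
C\min\{|x-a|,|x-b|\}^{\eta-3}\le C\big(|x-a|^{\eta-3}+|x-b|^{\eta-3}\big).
\]
Since $\eta>0$, the integral of this function over $\Om$ is bounded independently of $a$ and $b$.\hfill$\blacksquare$

\medskip We now conclude the proof of Theorem \ref{main}. The three claims give
\[
\Big(\io|\Delta u|\,dx\Big)^2\le C_0\hol{h-h_0}\Big(\io|\Delta u|\,dx\Big)^2
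\]
with $C_0=C_0(\eta,\Om,\Lambda)$. The integral is not zero, because $u$ is positive in $\Om$ and vanishes on $\partial\Om$. Hence $\hol{h-h_0}\ge1/C_0$, and the theorem holds with $\delta=\min\{1,\frac1{2C_0}\}$.\hfill$\blacksquare$

\medskip If $\xn>0$ everywhere on $\partial\Om$, then $\psi$ is bounded below on all of $\Om$ and Section \ref{secbdry} can be skipped. Note also that the integral of $|x|^{\eta-3}$ in Claim \ref{upper} diverges logarithmically when $\eta=0$, in agreement with the $L^\infty$-instability proved in \cite{DL}.

\section{Appendix}

\subsection{The weak Harnack inequality}

We use the following case of \cite[Theorem 8.18]{GT}. If $v\ge0$ is a $C^2$ function with $-\Delta v+v\ge0$ in a ball $B(a,4\varrho)\subset\R^3$, and if $1\le q<3$, then
\begin{equation}\label{wh}
\Vert v\Vert_{L^q(B(a,2\varrho))}\le C(q,\varrho)\inf_{B(a,\varrho)}v .
\end{equation}

\begin{lemma}\label{harnack}
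Let $Z$ and $V$ be as in Section \ref{secbdry} and let $1\le q<3$. If $v\in C^2(V)$ is non-negative and $-\Delta v+v\ge0$, then $\Vert v\Vert_{L^q(Z)}\le C(q)\min_Zv$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{harnack}.} Take $\varrho=\frac1{20}$, so that (\ref{wh}) applies at every $a\in Z$. If $a,b\in Z$ and $|a-b|\le\varrho$, then $B(b,\varrho)\subset B(a,2\varrho)$, and (\ref{wh}) gives $\inf_{B(b,\varrho)}v\le C\inf_{B(a,\varrho)}v$. Since $Z$ is convex and bounded, a bounded number of such steps leads from a minimum point of $v$ on $Z$ to any $b\in Z$. Hence $\Vert v\Vert_{L^q(B(b,2\varrho))}\le C\min_Zv$ for all $b\in Z$, and a fixed finite family of these balls covers $Z$.\hfill$\blacksquare$

\subsection{Green function of the Laplacian}

On a smooth bounded domain $\Om\subset\R^3$, the Dirichlet Green function of $-\Delta$ satisfies
\begin{equation}\label{green}
0<G_a(x)\le\frac1{4\pi|x-a|}\quad\hbox{ and }\quad|\nabla G_a(x)|\le\frac{C(\Om)}{|x-a|^2}
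\end{equation}
for all $x\ne a$ in $\Om$. The first estimate follows from the maximum principle. For the second, see \cite[Theorem 3.3]{GW}.

\subsection{Poho\v{z}aev's identity}

Let $u\in C^2(\overline\Om)$ vanish on $\partial\Om$, and let $Au=2\langle x,\nabla u\rangle+u$. On the boundary $\nabla u=(\partial_\nu u)\,\nu$, so the divergence theorem gives
\[
\io\Delta u\,Au\,dx=\ibo\xn(\partial_\nu u)^2\,d\sigma
\quad\hbox{ and }\quad
\io u^5Au\,dx=\frac13\io\operatorname{div}(u^6x)\,dx=0 .
\]
If $u$ solves (\ref{eq}), then $\Delta u=hu-u^5$, and we obtain the identity of \cite{Po} in a form which involves no derivative of $h$:
\begin{equation}\label{poho}
\ibo\xn(\partial_\nu u)^2\,d\sigma=\io h\big(u^2+\langle x,\nabla u^2\rangle\big)\,dx .
\end{equation}

\end{document}
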